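\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\CMF}{\mathcal{MF}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ut}{\underline t}
\newcommand{\tl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
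\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Group schemes of period $p$]{Group schemes of period $p$ over $p$-adic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and $R$ any $p$-adically complete ring without $p$-torsion. We classify the finite locally free commutative group schemes over $R$ killed by $p$ by means of filtered modules with connection over a nilpotent thickening of $R/p$. The functor is given by explicit polynomial equations. No connection is needed over complete noetherian local rings with perfect residue field, whatever their singularities. For $2$-adic discrete valuation rings this upgrades Abrashkin's explicit antiequivalence of quotient categories to one of the categories themselves.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Basic notation}

We fix a prime $p$, and $p=2$ is allowed throughout. For a ring $R$, let $\Gr_R$ be the category of finite locally free commutative group schemes over $R$ that are killed by $p$.

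Bases of modules and systems of unknowns are written as columns. Maps are applied to matrices entry by entry; in particular, $C^{(p)}$ is the matrix of $p$-th powers of the entries of $C$. For an $n\times n$ matrix $C$ and a column $Z$ put
$$Q_C(Z)=\big((CZ)^{(p)}-C^{(p)}Z^{(p)}\big)/p .$$
This is a column of polynomials with integer coefficients in the entries of $C$ and $Z$. An additive map is \emph{$p$-linear} if it is semilinear for the Frobenius.

A \emph{base ring} is a ring without $p$-torsion which is henselian along $(p)$. A base ring $B$ is \emph{admissible} if it has an element $\varpi$ with $\varpi^p\in pB^\times$.

\subsection{The rings $S(B)$}

For admissible $B$ put
$$I_B=\{x\in B\mid x^p\in pB\},\qquad \gamma(x)=-x^p/p\ \ (x\in I_B),\qquad \n_B=\sqrt{pB}.$$
If $p>2$, let $S(B)=B/I_B^2$. If $p=2$, let $S(B)$ be the quotient of the ring $W_2(B)$ of Witt vectors of length two by the subgroup generated by
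$$(0,z)\ \ (z\in\n_B)\qquad\text{and}\qquad (xy,\gamma(x)\gamma(y))\ \ (x,y\in I_B).$$
In both cases $S(B)$ is an $\F_p$-algebra which maps onto $B/I_B^2$. The kernel $S^1(B)$ of $S(B)\to B/I_B$ has cube zero. There is a $p$-linear map $\varphi_1:S^1(B)\to S(B)$, given by $x\mapsto\gamma(x)$ if $p>2$ and by $(x,y)\mapsto(\gamma(x),y^2)$ if $p=2$. These assertions are checked in Lemma \ref{L:S}. For $x\in B$ we write $\tl x\in S(B)$ for the class of $x$, resp.\ of $(x,0)$.

\subsection{Categories of filtered modules}\label{S:cat}

Let $R$ be a base ring, $\ut=(t_i)$ a family of its elements, and $R'=R[s_i]/(s_i^p-t_i)$. Call $\ut$ \emph{sufficient} if $R'$ is admissible and every element of $R$ is a $p$-th power modulo $pR'$. The following families are sufficient:
\begin{itemize}
\item $-p$ together with any generators of $R/p$ over its subring of $p$-th powers; for instance, all elements of $R$;
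\item any generators of the maximal ideal, if $R$ is complete noetherian local with perfect residue field.
\end{itemize}
In the second case, if $x=\sum[\lambda_\alpha]t^\alpha$ is a Teichm\"uller expansion, then $(\sum[\lambda_\alpha^{1/p}]s^\alpha)^p\equiv x \bmod p\m_{R'}$, and $x=p$ supplies $\varpi$.

Fix a sufficient family and put $S=S(R')$, $S^1=S^1(R')$. The $p$-th power map identifies $R'/I_{R'}$ with $R/p$, so that
$$S/S^1=R/p .$$
If $R$ is noetherian and $\ut$ is finite, then $S$ is noetherian. The $R$-linear derivations $\partial/\partial s_i$ of $R'/p$ induce derivations $\partial_i:S\to S/S^1$.

An object of $\CMF_S$ is an $S$-module $M$ with a submodule $M^1\supset S^1M$ and $p$-linear maps $\varphi:M\to M$, $\varphi_1:M^1\to M$ such that $\varphi_1(cm)=\varphi_1(c)\varphi(m)$ for $c\in S^1$, $m\in M$. Morphisms respect all these data. As $\varphi_1\tl\varpi$ is a unit, $\varphi_1$ determines $\varphi$. Let $\MF_R\subset\CMF_S$ be the full subcategory defined by the conditions:
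\begin{itemize}
\item $M$ is a finite projective $S$-module;
\item $M/M^1$ has a resolution of length one by finite projective $R$-modules;
\item $\varphi_1(M^1)$ generates $M$.
\end{itemize}
A \emph{connection} on $M$ is an additive map $\nabla=(\nabla_i):M\to\bigoplus_iM/S^1M$ with
$$\nabla_i(cm)=c\nabla_i(m)+\partial_i(c)m,\qquad 
\nabla_i\circ\varphi_1=t_i^{p-1}\,\varphi\circ\nabla_i\ \text{ on }M^1 .$$
The pairs $(M,\nabla)$ with $M\in\MF_R$ form a category $\MF^\nabla_R$. If $B$ is a base ring over $R$, then $S(B\otimes_RR')$ is an object of $\CMF_S$, and the derivations $\partial/\partial s_i$ give operators $\nabla_i$ on it. We write $\Hom_\nabla$ for morphisms commuting with all $\nabla_i$.

\subsection{Main results}

\begin{Thm}\label{T:main}
Let $R$ be a $p$-adically complete ring without $p$-torsion, with any sufficient family.

{\rm a)} For each $(M,\nabla)\in\MF_R^\nabla$ there is a group scheme $\G(M,\nabla)\in\Gr_R$ with
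$$\G(M,\nabla)(B)=\Hom_\nabla\big(M,S(B\otimes_RR')\big)$$
for all $p$-adically complete $R$-algebras $B$ without $p$-torsion. The functor $\G:\MF^\nabla_R\to\Gr_R$ is an antiequivalence.

{\rm b)} Zariski locally on $\Spf R$ there are a basis $m$ of $M$ and matrices $A,C\in M_n(R')$, with $\varphi_1(\tl Cm)=m$ and $AC^{(p)}=C^{(p)}A=-p$, such that $\G(M,\nabla)\otimes_RR'$ is the subscheme of $\mathbb A^n_{R'}$ given by
\begin{equation}\label{E:main}
Z^{(p)}=A\big(Z-(-1)^pQ_C(Z)\big).
\end{equation}
Its points in a $p$-adically complete $R'$-algebra without $p$-torsion are the fixed points of $\Phi(Z)=-p^{-1}C^{(p)}Z^{(p)}+(-1)^pQ_C(Z)$. The sum of two points $Z,Z'$ is
$$\lim_{r\to\infty}\Phi^r\big(Z+Z'+CZ*CZ'\big),$$
where $*$ is the entrywise product.
\end{Thm}

For a perfect field $k$ and $e\geqslant1$, let $\MF^e_{k[[u]]}$ be the category used in \cite{Ab1,Ab2}. Its objects are finite free $k[[u]]$-modules $M^0$ with a submodule $M^1\supset u^eM^0$ and a $p$-linear map $\varphi_1:M^1\to M^0$ whose image generates $M^0$.

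\begin{Cor}\label{C:local}
{\rm a)} Let $R$ be a complete noetherian local ring without $p$-torsion, with perfect residue field $k$ of characteristic $p$, and let $\ut$ generate its maximal ideal. Then every $M\in\MF_R$ has exactly one connection, and $\G$ is an antiequivalence $\MF_R\to\Gr_R$.

{\rm b)} If this $R$ is a discrete valuation ring of absolute ramification index $e$, then \eqref{E:main} gives an antiequivalence $\MF^e_{k[[u]]}\to\Gr_R$.
\end{Cor}

\begin{Cor}\label{C:close}
Let $R_1,R_2$ be $p$-adically complete rings without $p$-torsion. Every ring isomorphism $R_1/2p^2\simeq R_2/2p^2$ induces an equivalence $\Gr_{R_1}\simeq\Gr_{R_2}$.
\end{Cor}

\begin{Cor}\label{C:all}
Let $R$ be any strictly henselian local ring of residue characteristic $p$, possibly with $p$-torsion, and let $G\in\Gr_R$ have order $p^n$. After a finite free extension of $R$, the scheme $G$ is given by \eqref{E:main} for some matrices with $AC^{(p)}=C^{(p)}A=-p$.
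\end{Cor}

Equations for group schemes of order $p$, and for one-dimensional $\F_q$-vector space schemes, are due to Tate--Oort \cite{TO} and Raynaud \cite{Ra}. For $p>2$, Breuil \cite{Br} and Abrashkin \cite{Ab1} treated all group schemes of period $p$ over complete discrete valuation rings with perfect residue field. The closest predecessor of this paper is \cite{Ab2}. It deals with $p=2$ over such a ring with algebraically closed residue field. The antiequivalence obtained there holds after one divides by the morphisms that factor through a map from an \'etale to a multiplicative group scheme. Corollary \ref{C:local}b) makes this division unnecessary. The mere existence of an antiequivalence as in Corollary \ref{C:local}b) was already known for $p=2$ from the work of Kim \cite{Kim1}, Lau \cite{Lau} and Liu \cite{Liu}. Lau's theorem covers complete regular local rings with perfect residue field. For $p>2$, Kim \cite{Kim2} used modules with connection over formally smooth bases.

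Over general $p$-adic bases, Madapusi and Mondal \cite{MM} classify finite locally free commutative $p$-group schemes by perfect complexes on the syntomification. They deduce classifications by Breuil--Kisin modules when the base is the quotient of a prism and suitable nilpotence conditions hold. See also \cite{HL} for $p$-divisible groups and \cite{KM} for connected group schemes. For period $p$, Theorem \ref{T:main} adds two things to these theories. Over every flat base, however singular, the classifying data are matrices over a nilpotent thickening of $R/p$; and these matrices give polynomial equations for the group scheme. We know of neither statement in this generality in the literature, and our proof uses none of the classifications in \cite{Ab1,Ab2,Br,HL,Kim1,Kim2,KM,Lau,Liu,MM}. Unlike \cite{MM}, we do not treat higher periods, and over rings with $p$-torsion we obtain the equations but no description of morphisms.

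\subsection{Outline of the method}

Section \ref{S1} attaches to $M\in\MF_R$ a group scheme $G_M$ over $R'$ and proves full faithfulness. The use of $x\mapsto-x^p/p$, and the recovery of $M$ from almost primitive functions, follow \cite{Ab1,Ab2}. For $p=2$ the ring $B/I_B^2$ does not see the non-zero map $\Z/2\to\mu_2$, and the second Witt coordinate in $S(B)$ repairs this. Elementary divisors are not available over a general ring, so we work with matrix factorisations of $p$.

Section \ref{S2} shows that a descent datum from $R'$ to $R$ is the same thing as a connection. Section \ref{S3} proves surjectivity. We check that one explicit family is versal, in the spirit of Faltings \cite[\S7]{Fa}, and then apply Raynaud's embedding theorem, as Kisin does in \cite{Ki}. This takes the place of the Main Lemma of \cite{Ab2}. Section \ref{S4} passes from local rings to general ones.

\section{Construction of the functor $M\mapsto G_M$}\label{S1}

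In Sections \ref{S1}--\ref{S3}, $R$ is a base ring with a sufficient family $\ut$. The extension $R/p\subset R'/p$ is radicial. So if $R$ is local, or strictly henselian local, the same holds for $R'$ and $S$. In that case $\m$ stands for the maximal ideal of either ring, $k$ for their residue field, and $\bar k$ for an algebraic closure of $k$.

\subsection{Properties of $S(B)$}

Let $B$ be admissible, $I=I_B$, $\n=\n_B$ and $\bar B=B/\n$. Note that $p\in I^p$. Let $K(B)$ be the kernel of $S(B)\to B/I^2$, and put $\theta=\tl{-p}\in K(B)$. We abbreviate $K=K(R')$.

\begin{Lem}\label{L:S}
$S(B)$ is an $\F_p$-algebra, and $\varphi_1$ is well defined and $p$-linear. Moreover:

{\rm a)} $K(B)S^1(B)=0$, $\varphi_1(K(B))\subset\theta S(B)$, and $c^p=\theta\varphi_1(c)$ for $c\in S^1(B)$.

{\rm b)} There is an ideal $J$, with $\n I^2\subset J\subset I^2$ and $\gamma(J)\subset\n I^2$, such that $\tl x=\tl y$ if and only if $x\equiv y\bmod J$.

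{\rm c)} If $p=2$, then $v(\alpha)=(0,\alpha)$ is an additive bijection $v:\bar B\to K(B)$, and for $x,y\in B$ and $w,w'\in I$ one has
$$\tl xv(\alpha)=v(x^2\alpha),\quad \varphi_1v(\alpha)=v(\alpha^2),\quad \tl x+\tl y=\tl{x+y}+v(xy),$$
$$\tl{x+2y}=\tl x+v(y^2),\qquad \tl{x+ww'}=\tl x+v(\gamma(w)\gamma(w')).$$
\end{Lem}

\begin{proof}
We have $\gamma(bx)=b^p\gamma(x)$ and $\gamma(x+y)\equiv\gamma(x)+\gamma(y)\bmod xy$. For $p>2$ this proves everything, with $K(B)=0$ and $J=I^2$, because $p\in I^3$.

Let $p=2$. We claim that there is an additive map $\mu:I^2\to\bar B$ with $\mu(xy)=\gamma(x)\gamma(y)$. Suppose $\sum x_jy_j=0$ with $x_j,y_j\in I$, and let $\mathfrak q$ be a prime containing $2$. Take a minimal prime $\mathfrak p\subset\mathfrak q$, so $2\notin\mathfrak p$, and a valuation ring dominating $(B/\mathfrak p)_{\mathfrak q}$. The elements $x_jy_j/2$ have squares $\gamma(x_j)\gamma(y_j)$, so they lie in this valuation ring. Their sum is zero, hence $\sum\gamma(x_j)\gamma(y_j)\in\mathfrak q$. This proves the claim.

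Clearly $\mu(bz)=b^2\mu(z)$, and $\varpi^2=-2\gamma(\varpi)$ gives $\mu(2)=1$. By definition $S(B)$ is the quotient of the ring $B\times\bar B$, with operations
$$(x,\alpha)+(y,\beta)=(x+y,\alpha+\beta+xy),\qquad(x,\alpha)(y,\beta)=(xy,x^2\beta+y^2\alpha),$$
by the graph of $\mu$. This graph is an ideal, and it contains $1+1=(2,1)$.

Since $\gamma(x+y)=\gamma(x)+\gamma(y)-xy$ and $\mu(xy)=\gamma(x)\gamma(y)$, the map $\varphi_1:I\times\bar B\to S(B)$ is additive. It sends $(xy,\mu(xy))$ to $(-2b,b^2)=0$, where $b=\gamma(x)\gamma(y)$. So it is defined on $S^1(B)$. Its $p$-linearity, a) and c) are read off from the displayed operations.

For b) take $J=\ker\mu$. If $z=\sum x_jy_j$, then $\gamma(z)\equiv-2\sum\gamma(x_j)\gamma(y_j)\bmod I^4$. Hence $\gamma(J)\subset2\n+I^4\subset\n I^2$.
\end{proof}

\subsection{Matrices of filtered modules}

\begin{definition}
A \emph{pair} consists of matrices $C,D\in M_n(S)$ such that

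(P1) their images in $M_n(R/p)$ lift to $b,a\in M_n(R)$ with $ab=ba=-p$;

(P2) the matrices $\varphi_1(DC)$ and $\varphi_1(CD)$ are invertible.
\end{definition}

By (P1), a row $u$ has $uC\equiv0\bmod S^1$ if and only if $u\equiv u'D\bmod S^1$ for some row $u'$. The same holds with $C$ and $D$ interchanged.

\begin{Prop}\label{P:pair}
Given a pair, there is a unique object $M(C)\in\MF_R$ with a basis $m$ such that $M(C)^1$ is generated by $S^1M(C)$ and the entries of $Cm$, and $\varphi_1(Cm)=m$. For all $L\in\CMF_S$,
\begin{equation}\label{E:hom}
\Hom(M(C),L)=\{\zeta\in L^n\mid C\zeta\in(L^1)^n,\ \varphi_1(C\zeta)=\zeta\}.
\end{equation}
\end{Prop}

\begin{proof}
Put $E=\varphi_1(DC)$, $E'=\varphi_1(CD)$ and $A_\varphi=E^{-1}D^{(p)}$. For $\zeta$ as in \eqref{E:hom}, computing $\varphi_1(DC\zeta)$ in two ways gives $\varphi(\zeta)=A_\varphi\zeta$. So we are forced to define $\varphi(m)=A_\varphi m$ and
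$$\varphi_1(uCm+wm)=u^{(p)}m+\varphi_1(w)A_\varphi m$$
for rows $u$ over $S$ and $w$ over $S^1$, and then \eqref{E:hom} follows.

This definition makes sense if $\varphi_1(uC)A_\varphi=u^{(p)}$ whenever $uC\equiv0\bmod S^1$. For $u=u'D$ that is clear. For $u$ with entries in $S^1$ it follows from Lemma \ref{L:S}a), provided $C^{(p)}A_\varphi=\theta$. Applying $\varphi_1$ to $CDC$ gives $C^{(p)}E=E'C^{(p)}$, so indeed $C^{(p)}A_\varphi=E'^{-1}(CD)^{(p)}=\theta$. Finally, $M(C)/M(C)^1$ is the cokernel of the injective matrix $b$.
\end{proof}

Let $R_1$ be another base ring with a sufficient family. A homomorphism $R'\to R_1'$ carrying $R$ into $R_1$ takes pairs to pairs. This defines the base change of $M(C)$; by \eqref{E:hom} it has the usual universal property.

\begin{Prop}\label{P:normal}
Let $R$ be local and $M\in\MF_R$. Then $M\simeq M(\tl C)$ for a pair $(\tl C,D)$ with $C\in M_n(R')$, such that:

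{\rm a)} there is $A\in M_n(R')$ with $AC^{(p)}=C^{(p)}A=-p$;

{\rm b)} $A\equiv A_\varphi$ and $AQ_C(Z)\equiv0$ modulo $\m$;

{\rm c)} the $R'$-algebra $\A_C$ defined by \eqref{E:main} is free on the monomials in $Z$ with all exponents less than $p$.
\end{Prop}

\begin{proof}
A basis $e$ of $M$ gives a surjection $R^n\to M/M^1$. Its kernel is free and contains $pR^n$. So it is the row space of a matrix $b$ with $ab=ba=-p$ for some $a$. Splitting off unit entries by row and column operations, we may assume that
$$b=\diag(1,b_0,-p),\qquad a=\diag(-p,a_0,1),$$
where the blocks $a_0,b_0$ vanish modulo the maximal ideal. Choose matrices $c,d$ over $R'$ with $c^{(p)}\equiv b_0$ and $d^{(p)}\equiv a_0$ modulo $p$. Then $(dc)^{(p)}\equiv(cd)^{(p)}\equiv-p\bmod p\m$. Hence $C_0=\tl{\diag(1,c,\varpi)}$ and $D_0=\tl{\diag(\varpi,d,1)}$ form a pair.

Put $m=\varphi_1(C_0e)$. As $\varphi_1(D_0C_0)\varphi(e)=D_0^{(p)}m$, the span of $m$ contains $\varphi_1(M^1)$. So $m$ is a basis, say $e=hm$, and $M$ is given by the pair $(C_0h,D)$ with $D=h^{-1}D_0$. This pair has the following property:

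$(*)$ for every $j$, either the $j$-th row of the first matrix or the $j$-th column of the second vanishes modulo $\m$.

If $p>2$, write $C_0h=\tl C$. If $p=2$, write $C_0h\equiv\tl{C_1}\bmod K$ and pass to the basis $m'=\varphi_1(\tl{C_1}m)$. By Lemma \ref{L:S}a), $m=(1+\theta h')m'$ for some matrix $h'$. By Lemma \ref{L:S}c), $\tl{C_1}(1+\theta h')$ has the form $\tl C$. The first matrix has changed only modulo $K$, so (P1), (P2) and $(*)$ still hold.

Lift $D$ modulo $K$ to $\widetilde D\in M_n(R')$. By $(*)$, all products $\widetilde D_{ij}C_{jl}$ lie in $\m$. Therefore $\widetilde D^{(p)}C^{(p)}=-p\widetilde E$ with $\widetilde E\equiv\gamma(\widetilde DC)\equiv E\bmod\m$. The matrix $A=\widetilde E^{-1}\widetilde D^{(p)}$ satisfies a), and b) follows from $(*)$.

Modulo $\m$ the equations \eqref{E:main} become $Z^{(p)}=AZ$. So their homogenisations have no zero at infinity, and $\A_C$ is finite. It is a relative complete intersection, hence flat, and c) can be checked modulo $\m$, where it is clear.
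\end{proof}

For arbitrary $R$, call $M$ \emph{presented} if $M=M(\tl C)$ and a), c) hold. This property is stable under base change.

\subsection{The group schemes $G_M$}

\begin{Prop}\label{P:rep}
Let $M=M(\tl C)$ be presented and let $B$ be a base ring over $R'$. Then $Z\mapsto\tl Z$ is a bijection from the solutions of \eqref{E:main} in $B$ onto $\Hom(M,S(B))$.
\end{Prop}

\begin{proof}
Multiplying \eqref{E:main} by $C^{(p)}$, we see that its solutions are the columns $Z$ with $CZ\in I^n$ which are fixed by
$$\Phi(Z)=\gamma(CZ)+(1+(-1)^p)Q_C(Z).$$
By Lemma \ref{L:S}, every value of $\varphi_1$ has the form $\tl x$, and $\varphi_1(\tl C\tl Z)=\tl{\Phi(Z)}$ if $CZ\in I^n$. In view of \eqref{E:hom} we must prove: if $CZ\in I^n$ and $\Phi(Z)\equiv Z\bmod J$, then $\Phi$ has exactly one fixed point congruent to $Z$ modulo $J$.

Let $\mathfrak j\subset I$ be an ideal, and let $\fc$ be an ideal containing $p$ and the entries of $CZ$. If the entries of $z$ lie in $\mathfrak j$, then
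\begin{equation}\label{E:contr}
\Phi(Z+z)\equiv\Phi(Z)+\gamma(Cz)\bmod\fc\mathfrak j .
\end{equation}
By Lemma \ref{L:S}b), $\Phi$ therefore turns congruences modulo $J$ into congruences modulo $\n I^2$. After replacing $Z$ by $\Phi(Z)$, we can choose $\fc\subset\n$ finitely generated with $\Phi(Z)\equiv Z\bmod\fc I^2$. Enlarging $\fc$, we can also make the coset $Z+(\fc I^2)^{\oplus n}$ contain any two given fixed points in the class of $Z$.

Since $\gamma(\fc^rI^2)\subset\fc^{pr}I^2$, formula \eqref{E:contr} shows that $\Phi$ preserves this coset. On it, $\Phi$ turns congruences modulo $\fc^rI^2$, $r\geqslant1$, into congruences modulo $\fc^{r+1}I^2$. Some power of $\fc$ lies in $p^2B$. So for both existence and uniqueness we may replace $J$ by $p^2B$. The equation $\Phi(Z+p^2z)=Z+p^2z$ then takes the form $z=z_0+f(z)$, where the polynomials $f$ have coefficients in $\n$. It has a unique solution because $(B,\n)$ is henselian.
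\end{proof}

The tensor powers of $\A_C$ are base rings. By Yoneda's lemma, $G_M=\Spec\A_C$ is thus an object of $\Gr_{R'}$ of order $p^n$, with
$$G_M(B)=\Hom(M,S(B))$$
for all base rings $B$ over $R'$. It is functorial in $M$ and commutes with base change. For two points $Z,Z'$, Lemma \ref{L:S} gives $\tl Z+\tl{Z'}=\tl{Z+Z'+CZ*CZ'}$. If $B$ is $p$-adically complete, the iteration in the above proof converges, and we obtain the addition rule of Theorem \ref{T:main}b).

\begin{remark}
For $p=2$ the equations of \cite{Ab2} carry the opposite sign in front of $Q_C$. To see the effect of our sign, let $\varpi^2=-2$ and let $C$ have the rows $(1,c_1,c_2)$, $(0,\varpi,0)$, $(0,0,\varpi)$. For $Z=(x,y_1,y_2)$, the system \eqref{E:main} becomes $y_1^2=y_1$, $y_2^2=y_2$,
$$(1+x-c_1y_1-c_2y_2)^2=(1-2c_1y_1)(1-2c_2y_2).$$
These are exactly the equations of a Kummer extension of $(\Z/2)^2$ by $\mu_2$.
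\end{remark}

\subsection{Modules of Barsotti--Tate type}\label{S:BT}

Let $0\leqslant d\leqslant n$ and $g\in\GL_n(S)$. Denote by $N(g)$ the object $N$ with basis $e=\binom xy$, where $x$ has length $d$, such that $N^1$ is generated by $x$ and $S^1N$, and
$$\binom{\varphi_1(x)}{\varphi(y)}=ge .$$
It is given by the pair $\diag(1,\tl\varpi)h$, $h^{-1}\diag(\tl\varpi,1)$, where $h^{-1}=\diag(1,\varphi_1\tl\varpi)g$.

Let $R$ be local. We say that $N\in\MF_R$ is of \emph{BT type} if $N/N^1$ is free over $R/p$. Lemma \ref{L:S}a), applied to $c=\tl\varpi$, shows that $\varphi=\theta\varphi_1$ on $N^1$. It follows that the objects of BT type are exactly the $N(g)$.

Take such an $N$, present it as in Proposition \ref{P:normal}, and write $G_N=\Spec\A$. Let $\iota:N\to S(\A)$ be the universal point. Choose a basis $T=\binom XY$ of the linear forms in $Z$ which lifts the image of $\iota(e)$ in $\A/I_\A^2$. By Proposition \ref{P:normal}b), the linear forms in $\A\otimes k$ make up $N\otimes k$, and the $p$-th power map acts on them as $\varphi$. Consequently, for any basis of the linear forms, the monomials with exponents less than $p$ are a basis of $\A\otimes k$. In particular, such monomials $T^\nu$ are a basis of $\A$. Let $w(\nu)$ be the degree of $T^\nu$ in $X$.

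Let $O$ be $R'/p$ or $\bar k$. Denote by $\mathfrak i$, $\mathcal I$ and $\mathcal I_2$ the kernels of the Frobenius on $O$, on $\A_O=\A\otimes O$ and on $\A_O\otimes_O\A_O$.

\begin{Lem}\label{L:prim}
{\rm a)} Let $j=1$ or $2$. Then $\sum r_\nu T^\nu$ lies in $\mathcal I^j$ if and only if $r_\nu\in\mathfrak i^{\,j-w(\nu)}$ whenever $w(\nu)<j$.

{\rm b)} If $f\in\A_O$ and $\Delta f\equiv f\otimes1+1\otimes f\bmod\mathcal I_2^2$, where $\Delta$ is the comultiplication, then $f$ is congruent to a linear form modulo $\mathcal I^2$.
\end{Lem}

\begin{proof}
As $\iota(N^1)\subset S^1(\A)$, we have $X^{(p)}=0$ in $\A_O$. Modulo $\m$, the entries of $Y^{(p)}$ are part of a basis of the linear forms. So the $p$-th powers of the $T^\nu$ with $w(\nu)=0$ are part of a basis of $\A_O$. Thus $\mathcal I=\mathfrak i\A_O+(X)$, which gives a). The same holds for $\mathcal I_2$, with two sets of variables.

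We have $\Delta T\equiv T\otimes1+1\otimes T\bmod\mathcal I_2^2$. Substitute this into $\Delta f-f\otimes1-1\otimes f$, where $f=\sum r_\nu T^\nu$. The constant term is $-r_0$. If $T^\nu$ has degree at least $2$ and $\nu_i\ne0$, the coefficient of $T_i\otimes(T^\nu/T_i)$ is $\nu_ir_\nu$, and $\nu_i$ is a unit. Now a) shows that $r_\nu T^\nu\in\mathcal I^2$ for all non-linear terms.
\end{proof}

\subsection{Full faithfulness}

\begin{Prop}\label{P:ff}
If $R$ is strictly henselian local, then $\Hom(M,N)\to\Hom(G_N,G_M)$ is bijective for all $M,N\in\MF_R$.
\end{Prop}

\begin{proof}
Write $M=M(\tl C)$, of rank $n$, and put $\Psi(\zeta)=\varphi_1(\tl C\zeta)$.

\emph{Step 1: $N$ is of BT type.} Let $\mathcal P\subset S(\A)$ be the subobject of primitive elements, that is, of those $c$ for which $\Delta c$ is the sum of the two images of $c$ in $S(\A\otimes\A)$. Then $\Hom(G_N,G_M)=\Hom(M,\mathcal P)$. So we must show that $\iota$ is a bijection between the $\Psi$-fixed vectors of $N^n$ and of $\mathcal P^n$.

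Lemma \ref{L:prim} with $O=R'/p$ gives
$$\mathcal P\subset\iota(N)+K(\A),\qquad\iota^{-1}(S^1(\A))=N^1,\qquad N_0:=\iota^{-1}(K(\A))=S^1N^1+KN.$$
By Lemma \ref{L:S}a), $\varphi_1(N_0)\subset KN$. We claim:
\begin{itemize}
\item[(i)] $1-\Psi$ is surjective on $(KN)^n$;
\item[(ii)] $\iota$ is a bijection between the fixed vectors of $(KN)^n$ and of $(\mathcal P\cap K(\A))^n$.
\end{itemize}
Grant this, and let $\zeta\in\mathcal P^n$ be fixed. Choose $\nu\in N^n$ with $\iota\nu\equiv\zeta\bmod K(\A)$. Then $\Psi\nu$ is defined and $\Psi\nu-\nu\in N_0^n$. After replacing $\nu$ by $\Psi\nu$, this difference lies in $(KN)^n$. By (i) we can make $\nu$ fixed, and then by (ii) we can achieve $\iota\nu=\zeta$. A fixed $\nu$ with $\iota\nu=0$ lies in $N_0^n$, hence in $(KN)^n$, and vanishes by (ii).

For $p>2$ the claims are empty, so let $p=2$. Let $h$ be the rank of $N$, and $F$ the matrix of $\varphi$ in the basis of $N$ that $\iota$ sends to $\tl Z$. The map $v$ identifies $(KN)^n$ with the $n\times h$ matrices over $\overline{R'}$, and $K(\A)^n$ with $\bar\A^n$. In these terms
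$$\Psi(\alpha)=C^{(4)}\alpha^{(2)}F^{(2)},\qquad\Psi(f)=C^{(4)}f^{(2)},\qquad\iota(\alpha)=\alpha Z^{(2)}.$$
In both cases $1-\Psi$ is an \'etale surjective endomorphism of an affine space. The rings $\overline{R'}$, $\bar\A$ and $\overline{\A\otimes\A}$ are finite products of strictly henselian local rings. This proves (i). It also allows us, in (ii), to replace these three rings by $\bar k$ and by the rings of $\bar k$-valued functions on $\Gamma$ and $\Gamma\times\Gamma$, where
$$\Gamma=G_N(\bar k)=\{z\in\bar k^h\mid z^{(2)}=Fz\},$$
a subgroup of $\bar k^h$. Decompose the space of rows $\bar k^h$ into the parts on which $\alpha\mapsto\alpha^{(2)}F^{(2)}$ is nilpotent and bijective. The map $\alpha\mapsto(z\mapsto\alpha z^{(2)})$ kills the first part. The second part has a basis of fixed rows, and therefore maps isomorphically onto $\Hom(\Gamma,\bar k)$. So $\iota$ maps onto the primitive vectors, and $\Psi$ is nilpotent on its kernel. This gives (ii).

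\emph{Step 2: $N$ is arbitrary.} Let $N$ be given by a pair $(C_1,D_1)$, and put $N^\dagger=M(D_1)$. The matrices
$$\begin{pmatrix}C_1&0\\1&D_1\end{pmatrix},\qquad\begin{pmatrix}D_1&0\\-1&C_1\end{pmatrix}$$
form a pair. Let $N_1$ be the corresponding object. It is of BT type, since the cokernel of $\left(\begin{smallmatrix}b&0\\1&a\end{smallmatrix}\right)$ is that of $ba=-p$. We have morphisms $N\to N_1\to N^\dagger$, which form a short exact sequence of modules. The observation after the definition of a pair gives $N\cap N_1^1=N^1$. Embed $N^\dagger$ in the same way into an object $N_2$ of BT type. Then $\Hom(M,N)$ is the kernel of $\Hom(M,N_1)\to\Hom(M,N_2)$.

By \eqref{E:hom}, the kernel of $G_{N_1}(B)\to G_N(B)$ is $G_{N^\dagger}(B)$. Take for $B$ the integral closure of the image of $R'$ in any algebraically closed field of characteristic $0$ over $R'$, and count points. We find that $G_{N_1}\to G_N$ becomes a finite \'etale covering after inverting $p$. So it is injective on coordinate rings.

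Hence $\Hom(G_N,G_M)$ embeds into the kernel of $\Hom(G_{N_1},G_M)\to\Hom(G_{N_2},G_M)$. By Step 1 this kernel is $\Hom(M,N)$, and the proposition follows.
\end{proof}

\section{The functor $\G$}\label{S2}

\subsection{Connections as descent data}

\begin{Lem}\label{L:roots}
Let $B$ be admissible and $B_1=B[\sigma_j]/(\sigma_j^p-\tau_j)$, where $\tau_j\equiv h_j^p\bmod p$ for some $h_j\in B$. Then $B_1/I_{B_1}=B/I_B$ and $K(B_1)=K(B)$, and the derivations $\partial/\partial\sigma_j$ give an exact sequence
$$0\to S(B)\to S(B_1)\to\textstyle\bigoplus_jB/I_B\to0 .$$
The elements $\xi_j=\tl{\sigma_j-h_j}$ lie in $S^1(B_1)$ and map to the standard basis.
\end{Lem}

\begin{proof}
With $z_j=\sigma_j-h_j$ we have $B_1/p=(B/p)[z_j]/(z_j^p)$. Hence $\bar B_1=\bar B$, the ideal $I_{B_1}$ is generated by $I_B$ and the $z_j$, and $B_1/I_{B_1}^2=B/I_B^2\oplus\bigoplus_j(B/I_B)z_j$.
\end{proof}

\begin{Prop}\label{P:desc}
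{\rm a)} A connection on a presented module $M$ defines a descent $\G(M,\nabla)\in\Gr_R$ of $G_M$. For base rings $B$ over $R$ one has $\G(M,\nabla)(B)=\Hom_\nabla(M,S(B\otimes_RR'))$.

{\rm b)} If $R$ is strictly henselian local, $\G:\MF_R^\nabla\to\Gr_R$ is fully faithful. Its essential image consists of the $G$ for which $G\otimes_RR'$ is isomorphic to some $G_M$.
\end{Prop}

\begin{proof}
The rings $R''=R'\otimes_RR'$ and $R'''=R''\otimes_RR'$ belong to the sufficient families $(\ut,\ut)$ and $(\ut,\ut,\ut)$. Let $p_1,p_2:S\to S(R'')$ be the two natural maps and $\xi_i=\tl{1\otimes s_i-s_i\otimes1}$. Let $\Omega$ be the kernel of the map $S(R'')\to S$ induced by multiplication.

By Lemma \ref{L:roots}, $\Omega$ lies in $S^1(R'')$ and meets $K(R'')$ trivially. So identities between elements of $\Omega$ can be checked in $R''/I_{R''}^2$. This gives $S^1(R'')\Omega=0$ and
$$\Omega=\bigoplus_i(R/p)\xi_i,\qquad p_2(c)=p_1(c)+\sum_i\partial_i(c)\xi_i,\qquad\varphi_1(\xi_i)=t_i^{p-1}\xi_i .$$
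For the last formula, note that $(s+z)^p=s^p$ implies $\gamma(z)\equiv s^{p-1}z\bmod z^2$, and that $s_i\in R'/I_{R'}$ corresponds to $t_i\in R/p$.

It follows that $\varepsilon(m)=m+\sum_i\xi_i\nabla_i(m)$ sets up a bijection between connections on $M$ and morphisms $\varepsilon:p_2^*M\to p_1^*M$ which restrict to the identity on the diagonal. In the same way $S(R''')=S\oplus\Omega\oplus\Omega$, so the two degeneracy maps $S(R''')\to S(R'')$ are jointly injective. The cocycle identity for $\varepsilon$ holds after each of them, hence it holds. Thus $\varepsilon$ gives a descent datum on $G_M$, which is effective since $G_M$ is affine.

The $B$-points of the descended scheme are the points of $G_M(B\otimes_RR')$ compatible with this datum. The displayed formula for $p_2$ holds equally for $B\otimes_RR''$, so they are the morphisms commuting with the $\nabla_i$. This proves a). Part b) follows from Proposition \ref{P:ff} over $R'$ and $R''$.
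\end{proof}

\subsection{Change of the family}

\begin{Prop}\label{P:change}
Let $R$ be strictly henselian local and $G\in\Gr_R$. Let $R_1'$ belong to the family obtained by adding finitely many elements $\tau_j\in R$ to $\ut$. If $G\otimes R_1'\simeq G_{M_1}$, then $G\otimes R'\simeq G_M$ for some $M\in\MF_R$ with $M/M^1\simeq M_1/M_1^1$.
\end{Prop}

\begin{proof}
We have $G\simeq\G(M_1,\nabla)$ for some connection. Let $M\subset M_1$ be the common kernel of its components $\nabla_j$ belonging to the $\tau_j$, and put $M^1=M\cap M_1^1$. Apply Lemma \ref{L:roots} to $R'\subset R_1'$. If $m$ is a basis of $M_1$ and $\nabla_jm=\Gamma_jm$, then after lifting the $\Gamma_j$ the basis $m-\sum\xi_j\Gamma_jm$ lies in $M$. By the exact sequence of the lemma, $M$ is free over $S$ on this basis.

Hence $M/S^1M=M_1/S^1(R_1')M_1$ and $M/M^1=M_1/M_1^1$. The second axiom of a connection gives $\varphi_1(M^1)\subset M$, and so $\varphi(M)\subset M$. The span of $\varphi_1(M^1)$ in $M_1$ contains $\varphi(M)$, hence all of $\varphi_1(M_1^1)$. Therefore $M\in\MF_R$, and $M_1$ is its base change. The remaining components of $\nabla$ form a connection on $M$, whose descent datum induces that of $M_1$. So $G\simeq\G(M,\nabla)$.
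\end{proof}

\subsection{When the connection is automatic}

\begin{Prop}\label{P:auto}
If $R$ is henselian local and all $t_i$ lie in its maximal ideal, then each $M\in\MF_R$ has a unique connection, and all morphisms of $\MF_R$ commute with these connections.
\end{Prop}

\begin{proof}
Let $M=M(C)$. Describe connections by the morphisms $\varepsilon$ above and apply \eqref{E:hom}. We find that matrices $\Gamma_i\in M_n(R/p)$, almost all zero, define a connection with $\nabla_im=\Gamma_im$ if and only if
$$\Gamma_i=t_i^{p-1}(\partial_iC+C\Gamma_i)^{(p)}A_\varphi .$$
By Hensel's lemma this equation has a unique solution. The solution is zero when $\partial_iC=0$, so for almost all $i$. If $f:M\to M'$ is a morphism, the matrix $\Theta$ of the linear map $\nabla_if-f\nabla_i$ satisfies $\Theta=t_i^{p-1}(C\Theta)^{(p)}A'_\varphi$. It vanishes by Nakayama's lemma.
\end{proof}

\section{Surjectivity of $\G$}\label{S3}

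We write $\BT_1$ for a truncated Barsotti--Tate group of level one.

\begin{Thm}\label{T:surj}
Let $R$ be strictly henselian local and $G\in\Gr_R$. Then $G\otimes_RR'\simeq G_M$ for some $M\in\MF_R$. If $G$ is a $\BT_1$, then $M$ is of BT type.
\end{Thm}

The proof takes up this section.

\subsection{Results used}

Put $\F=\overline{\F}_p$ and $W=W(\F)$. We need the following classical facts.

(F1) Over an algebraically closed field of characteristic $p$ there are finitely many $\BT_1$'s of a given height up to isomorphism, and each is defined over $\F_p$ (Kraft; see \cite{Mo}).

(F2) A $\BT_1$ over a complete noetherian local ring with perfect residue field is the $p$-torsion of a $p$-divisible group. The universal deformation of a $p$-divisible group $\X$ over $\F$, of height $n$ and dimension $d$, is defined over a power series ring in $d(n-d)$ variables over $W$. Its $p$-torsion is a versal deformation of $\X[p]$ \cite[4.4, 4.8]{Il}.

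(F3) Deformations to $W[\epsilon]$, $\epsilon^2=0$, of a $p$-divisible group $\X$ over $W$ are classified by elements $\kappa\in\Hom(\omega_{\X^\vee},\operatorname{Lie}\X)$, compatibly with reduction modulo $p$. A homomorphism lifts if and only if it intertwines these elements \cite[Ch.~V]{Me}.

(F4) A finite locally free commutative group scheme over a local ring embeds into an abelian scheme \cite[3.1.1]{BBM}.

(F5) If $G\in\Gr_W$ has order $p^n$, the lengths of $\omega_G$ and $\omega_{G^\vee}$ add up to $n$ \cite[Appendice]{Ra}.

By the fibrewise criterion for flatness, a group scheme of period $p$ over a local ring is a $\BT_1$ as soon as its closed fibre is. Let $\mathfrak X$ be the algebraic stack, of finite type over $\Z$, of commutative group schemes of order $p^n$ killed by $p$.

\subsection{A versal family}

Fix $0\leqslant d\leqslant n$ and $g_0\in\GL_n(\F_p)$. Let $\tau$ be a $d\times(n-d)$ matrix of variables, and $\Lambda$ the strict henselisation of $\Z[\tau]$ at $(p,\tau)$. The family $(-p,\tau)$ is sufficient; denote its roots by $\varpi,\sigma$. Put
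$$g=g_0\begin{pmatrix}1&\tl\sigma\\0&1\end{pmatrix}.$$
By Propositions \ref{P:desc} and \ref{P:auto} there is $H=H(g_0,d)\in\Gr_\Lambda$ with $H\otimes\Lambda'=G_{N(g)}$.

\begin{Prop}\label{P:versal}
$H$ is a $\BT_1$ of dimension $d$. Over $\widehat\Lambda=W[[\tau]]$ it is a versal deformation of its closed fibre.
\end{Prop}

\begin{proof}
Let $H_0\in\Gr_W$ be the fibre at $\tau=0$. The module $\omega_{H_0}$ is killed by $p$. It has dimension $d$ by Proposition \ref{P:normal}b), because $\varphi$ has rank $n-d$ modulo $\m$. By (F5), $\omega_{H_0^\vee}$ has dimension $n-d$. So on the closed fibre, the kernel of the Frobenius and the image of the Verschiebung both have order $p^d$. This proves the first assertion.

By (F2), $H=\X[p]$ over $W[[\tau]]$ for a $p$-divisible group $\X$, and it suffices to show that $\X$ is a universal deformation. For a $d\times(n-d)$ matrix $w$ over $\F$, let $\X_w$ be the pull-back of $\X$ to $W[\epsilon]$ along $\tau\mapsto[w]^{(p)}\epsilon$. If $\X$ is not universal, its Kodaira--Spencer map has a kernel. Then for some $w\ne0$ the class $\kappa$ of $\X_w$ is divisible by $p$.

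The identity
$$\begin{pmatrix}p&0\\1&-1\end{pmatrix}\begin{pmatrix}\kappa&0\\0&0\end{pmatrix}=\begin{pmatrix}\kappa&0\\\kappa/p&0\end{pmatrix}\begin{pmatrix}p&0\\1&-1\end{pmatrix}$$
and (F3) show that the isogeny $(z,z')\mapsto(pz,z-z')$ over $W$ lifts to an isogeny with source $\X_w\times\X_0$. Its kernel is a flat deformation of the diagonally embedded $H_0$. This kernel is killed by $p$, as one sees on the \'etale generic fibre. By Nakayama's lemma it embeds into both factors. Hence $\X_w[p]\simeq\X_0[p]$.

Now take $R=W[\epsilon]$ and $\ut=(-p,\epsilon)$, so that $R'=W[\varpi,s]/(\varpi^p+p,s^{2p})$. Let $g_w$ be the image of $g$ under $\sigma\mapsto[w]s$. Proposition \ref{P:ff} gives an isomorphism $N(g_w)\to N(g_0)$. Its block matrix $U=(U_{ij})$ satisfies $U_{12}\equiv0\bmod S^1$ and
$$g_wU=\begin{pmatrix}U_{11}^{(p)}&\varphi_1(U_{12})\\\theta U_{21}^{(p)}&U_{22}^{(p)}\end{pmatrix}g_0 .$$
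Here $I_{R'}=(\varpi,s^2)$, $\gamma(\varpi)=1$ and $\gamma(s^2)=0$. Therefore all $p$-th powers and all values of $\varphi_1$ become constants in $S/S^1=\F[\epsilon]$. So $g_0^{-1}g_wU$ is constant modulo $S^1$. Its upper right block is $\epsilon w^{(p)}U_{22}$, and $U_{22}$ is invertible. Thus $w=0$, a contradiction.
\end{proof}

\begin{Prop}\label{P:fibres}
Every $\BT_1$ of height $n$ over $\F$ is the closed fibre of some $H(g_0,d)$.
\end{Prop}

\begin{proof}
Let $N$ be of BT type over a local ring with residue field $\F$. Then $N\otimes\F$ is the Dieudonn\'e module of a $\BT_1$: the Frobenius is $\varphi$, and the Verschiebung kills the image of $\varphi$ and sends $\varphi_1(x)$ to $x$ for $x\in N^1$. By (F1), every Dieudonn\'e module of a $\BT_1$ of height $n$ has the form $N(g_0)\otimes\F$ for some $(g_0,d)$. Choose one such $(g_0,d)$ for each of the finitely many isomorphism classes. It is enough to show that the corresponding $H(g_0,d)$ have pairwise non-isomorphic closed fibres.

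Suppose that $H(g_0,d)$ and $H(g_1,d_1)$ have isomorphic closed fibres. By versality, the fibre of $H(g_1,d_1)$ at $\tau=0$ is the pull-back of $H(g_0,d)$ along a local homomorphism $f:\Lambda\to W$. Apply Proposition \ref{P:ff} to $W$ with the family $(-p,f(\tau))$. It shows that $N(g_1)$ is isomorphic to the base change of $N(g)$. Reducing modulo $\m$ gives $N(g_1)\otimes\F\simeq N(g_0)\otimes\F$.
\end{proof}

\subsection{The case of a $\BT_1$}\label{S:BT1}

Let $G\in\Gr_R$ be a $\BT_1$. By (F1) and Proposition \ref{P:fibres}, its geometric closed fibre comes from the closed fibre of some $H=H(g_0,d)$.

The ring $\Lambda$ is a filtered colimit of the coordinate rings of affine schemes $U$ \'etale over $\Z[\tau]$. It is also the colimit of their henselisations $\Lambda_U$ along $(p)$, and $(-p,\tau)$ is sufficient for each $\Lambda_U$. The functor $B\mapsto S(B)$ commutes with filtered colimits. So for $U$ small enough, $H$ comes from a group scheme $H_U$ over $U$, the module $N(g)$ is presented over $\Lambda_U$, and $H_U\otimes\Lambda_U'\simeq G_{N(g)}$. By Proposition \ref{P:versal} and the infinitesimal criterion, we may also assume that the morphism $U\to\mathfrak X$ given by $H_U$ is smooth.

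Then $U\times_{\mathfrak X}\Spec R$ is a smooth $R$-scheme with non-empty closed fibre, so it has a section. Thus $G\simeq f^*H_U$ for a homomorphism $f:\Lambda_U\to R$, which need not be local. Add $-p$ and the entries of $f(\tau)$ to $\ut$, and let $R_1'$ be the resulting ring. Then $f$ extends to $\Lambda_U'\to R_1'$, and $G\otimes R_1'\simeq G_{N(f(g))}$. Proposition \ref{P:change} now proves Theorem \ref{T:surj} for $G$.

\subsection{Two invariants}

\begin{Lem}\label{L:inv}
Let $N$ be of BT type and $H=G_N$. There are the following isomorphisms, natural in $N$.

{\rm a)} The contravariant Dieudonn\'e module of $H_{\bar k}$ is isomorphic to $N\otimes\bar k$ as a vector space.

{\rm b)} If $\omega_H$ is free over $R'/p$, then $(N^1/S^1N)\otimes_RR'\simeq\omega_H$.
\end{Lem}

\begin{proof}
We use the notation of Subsection \ref{S:BT}.

a) Take $O=\bar k$. By Lemma \ref{L:prim}, $N\otimes\bar k$ is the space of primitive elements of $\A_O/\mathcal I^2$. The Dieudonn\'e module has dimension $n$ and consists of the homomorphisms $(\dots,a_{-1},a_0)$ from $H_{\bar k}$ to the Witt covectors \cite[Ch.~III]{Fo}. They are killed by $p$, so $a_{-j}\in\mathcal I$ for $j\geqslant1$. Hence $a_0$ is primitive modulo $\mathcal I^2$, and taking $a_0$ defines a natural linear map to $N\otimes\bar k$.

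Its image $L$ is a space of linear forms stable under $p$-th powers. The coordinates of all these covectors generate $\A_O$, and each coordinate is the last one of some shifted covector. So $L$ generates $\A_O$ modulo $\mathcal I^2$. As $\mathcal I$ is nilpotent, $L$ generates $\A_O$. This forces $p^{\dim L}\geqslant p^n$, so our map is bijective.

b) Let $\mathfrak e=(Z)$ be the augmentation ideal, so $\omega_H=\mathfrak e/\mathfrak e^2$. We have $I_\A=I_{R'}\oplus(I_\A\cap\mathfrak e)$, and therefore $I_\A^2\cap\mathfrak e=I_\A(I_\A\cap\mathfrak e)$. The map $\gamma:I_\A\cap\mathfrak e\to\omega_H$ is additive, and it kills this last ideal because $p\,\omega_H=0$. Composing with $\iota$ gives a natural map $N^1\to\omega_H$.

This map kills $S^1N$, since $\gamma(cz)=\gamma(c)z^p$ for $c\in I_{R'}$ and $z\in\mathfrak e$. It is $R$-linear, by the way $S/S^1$ was identified with $R/p$. Its image generates $\omega_H$ over $R'$, as $\gamma(CZ)\equiv Z\bmod\mathfrak e^2$. Finally, both sides of b) are free of rank $d$ over $R'/p$.
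\end{proof}

\subsection{The general case}

Let $G\in\Gr_R$. By (F4), $G$ is the kernel of an isogeny $\phi:\Y_1\to\Y_2$ of abelian schemes. As $p$ kills $G$, there is $\psi:\Y_2\to\Y_1$ with $\psi\phi=p$ and $\phi\psi=p$. These maps form an exact $2$-periodic complex of the group schemes $\Y_i[p]$. By Subsection \ref{S:BT1} and Proposition \ref{P:ff}, over $R'$ it comes from a $2$-periodic complex
$$N_\bullet:\qquad\cdots\to N_2\overset{f}{\longrightarrow}N_1\longrightarrow N_2\overset{f}{\longrightarrow}N_1\to\cdots$$
of objects of BT type.

By Lemma \ref{L:inv}a), $N_\bullet\otimes\bar k$ is exact. So $N_\bullet$ is split exact, being a complex of finite free modules over a local ring. Put $L_i=N_i^1/S^1N_i$. By Lemma \ref{L:inv}b), $L_\bullet\otimes_RR'$ is the reduction modulo $p$ of the matrix factorisation $(\phi^*,\psi^*)$ of $p$ on the modules $\omega_{\Y_i}\otimes R'$. By faithful flatness, $L_\bullet$ is exact, and the cokernels of its differentials have finite free resolutions of length one over $R$. It follows that $N^1_\bullet$ and $N_\bullet/N^1_\bullet$ are exact too.

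Put $M=N_1/fN_2$ and $M^1=N_1^1/fN_2^1$. Then $M$ is free and $M^1$ embeds into $M$. The maps $\varphi$ and $\varphi_1$ descend, and $\varphi_1(M^1)$ generates $M$. Let $P_1=M/M^1$, and let $P_2$ be the cokernel of the other differential of $N_\bullet/N^1_\bullet$. The exact sequence
$$0\to L_1/fL_2\to M/S^1M\to P_1\to0$$
and its analogue for $P_2$ give finite free $R$-resolutions of length two for $P_1$ and $P_2$. The exact sequence
$$0\to P_1\to N_2/N_2^1\to P_2\to0$$
then shows that $P_1$ has projective dimension at most one. So $M\in\MF_R$.

By construction, $G_M(B)$ is the kernel of $\phi:\Y_1[p](B)\to\Y_2[p](B)$ for all base rings $B$ over $R'$. Hence $G_M\simeq G\otimes R'$. This completes the proof of Theorem \ref{T:surj}.\qed

\section{Proofs of the main results}\label{S4}

\subsection{Proof of Theorem \ref{T:main}}\label{S:global}

For an affine \'etale scheme $U$ over $R/p$, let $R_U$ be its $p$-adically complete \'etale lift over $R$. The relative Frobenius of $U$ is an isomorphism. Hence $\ut$ is sufficient for $R_U$, and
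$$I_{R_U'}=I_{R'}R_U',\qquad K(R_U')=K\otimes_{R/p}\mathcal O(U).$$
By the local criterion for flatness, $S(R_U')$ is the \'etale $S$-algebra that lifts $\mathcal O(U)$.

Let $P$ be an $R/p$-module, and $F\to P$ a surjection from a finite free $R$-module, with kernel $L$. Then $P$ has a finite projective resolution of length one if and only if $L/pL$ is finite projective over $R/p$. The module $L/pL$ is determined by the map $F/p^2F\to P$. So this condition is \'etale local and depends only on $R/p^2$.

Consequently $U\mapsto\MF^\nabla_{R_U}$ is a stack on the \'etale site of $R/p$, and so is $U\mapsto\Gr_{R_U}$. The colimit $R_x$ of the $R_U$ over the Zariski, resp.\ \'etale, neighbourhoods of a point is a local, resp.\ strictly henselian local, base ring.

Apply Proposition \ref{P:normal} at the Zariski stalks. The data in it are finite and $M^1/S^1M$ is finitely generated, so every $M$ is Zariski locally presented. Proposition \ref{P:desc}a) constructs $\G(M,\nabla)$ locally. The local pieces glue, since they represent restrictions of one Zariski sheaf. Together with Proposition \ref{P:rep} this gives b) and the first assertion of a).

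We now have a contravariant functor $\G$ between the two stacks. Locally, objects and morphisms on both sides are given by finitely many matrices subject to finitely many equations. So the \'etale stalks are $\MF^\nabla_{R_x}$ and $\Gr_{R_x}$. On them $\G$ is an antiequivalence, by Proposition \ref{P:desc}b) and Theorem \ref{T:surj}. Hence $\G$ is an antiequivalence of stacks, and we take global sections.\qed

\subsection{Proof of Corollary \ref{C:local}}

Part a) is Theorem \ref{T:main} combined with Proposition \ref{P:auto}.

For b), let $\ut$ consist of one uniformiser. Then $R'$ is a discrete valuation ring with uniformiser $s$, and $I_{R'}=(s^e)$. By Lemma \ref{L:S}, $u\mapsto\tl s$ identifies $S$ with $k[u]/u^l$, where $l=2e$ if $p>2$ and $l=2e+1$ if $p=2$. Moreover $S^1=(u^e)$. Observe that $p(j-e)>j$ for all $j\geqslant l$. So reduction modulo $u^l$ is a functor $\MF^e_{k[[u]]}\to\MF_R$.

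Given a pair over $S$, lift it to matrices $C,D$ over $k[[u]]$. By (P2), $DC$ is $u^e$ times an invertible matrix. So $C$ defines an object of $\MF^e_{k[[u]]}$, and our functor is essentially surjective.

Morphisms in $\MF^e_{k[[u]]}$ are described by \eqref{E:hom} as well. The map $\zeta\mapsto\varphi_1(C\zeta)$ takes multiples of $u^j$ to multiples of $u^{p(j-e)}$. Therefore each fixed vector modulo $u^l$ lifts uniquely, and the functor is fully faithful.\qed

\begin{remark}
Let $p=2$ and let $k$ be algebraically closed. The objects of rank one with $C=u^e$ and $C=1$ give $\Z/2$ and $\mu_2$. Hence our antiequivalence matches the two classes of morphisms by which \cite{Ab2} divides, and it induces an antiequivalence of the quotient categories considered there.
\end{remark}

\subsection{Proof of Corollary \ref{C:close}}

Choose families in $R_1$ and $R_2$ which correspond modulo $2p^2$, contain $-p$, and represent every residue class. They are sufficient. The ring $S$ and the maps $\varphi_1$, $\partial_i$ are determined by $R'/p^2$ if $p>2$. If $p=2$, they are determined by $R'/8$, because $S$ is a quotient of $W_2(R'/4)$. The condition on $M/M^1$ depends only on $R/p^2$ by Subsection \ref{S:global}. Thus $\MF^\nabla_{R_1}\simeq\MF^\nabla_{R_2}$.\qed

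\subsection{Proof of Corollary \ref{C:all}}

We first check that the stack $\mathfrak X$ is flat over $\Z$ at the points of characteristic $p$. It suffices to show that the minimal versal deformation ring $\mathcal R$ over $W$ of any object of $\mathfrak X(\F)$ has no $p$-torsion.

By (F4), the versal group scheme is the kernel of the first arrow in a chain $\X_1\to\X_2\to\X_1$ of isogenies of $p$-divisible groups over $\mathcal R$, with both composites equal to $p$. Let $\mathcal R_1$ be the universal deformation ring of the closed fibre of this chain. It is a complete local ring of a local model for a general linear group \cite[Ch.~3]{RZ}. These local models are flat over $\Z_p$ \cite{Go}, so $\mathcal R_1$ has no $p$-torsion. Versality and universality give homomorphisms $\mathcal R\to\mathcal R_1\to\mathcal R$. Their composite is the identity on the tangent space, hence an automorphism. So $\mathcal R$ embeds into $\mathcal R_1$, as required.

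Now lift the morphism $\Spec R\to\mathfrak X$ given by $G$ to a smooth chart. This exhibits $G$ as a base change of a group scheme over a strictly henselian local ring $R_0$ without $p$-torsion. Apply Theorem \ref{T:surj} and Proposition \ref{P:normal} to $R_0$, with the family of all its elements. The matrices $A$, $C$ and the isomorphism involve only finitely many of the roots $s_i$. Base change to $R$ finishes the proof.\qed

\end{document}
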